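\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[textwidth=15cm,centering]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\md}[1]{\,(\mathrm{mod}\,#1)}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Translates of quadratic polynomials]{Translates of quadratic polynomials at prime and almost prime arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an irreducible quadratic polynomial. For all but a bounded number of admissible shifts $h$, we find infinitely many $n$ such that $n$ and $f(n+h)$ each have at most two prime factors. For every $\vartheta<31/32$ and all but a bounded number of $h$, we show that $P^+(f(p+h))>p^{\vartheta}$ for infinitely many primes $p$. The theorems of Wu and Xi, which have no exceptions, give five prime factors in total and the exponent $0.847$. We also prove, for every $f$, that $P^+(f(n))>n^{1+c}$ for some $c>0$ and infinitely many $n$ with at most $2$ prime factors, where Wu and Xi need $11$.
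\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\bZ[x]$ be an irreducible quadratic polynomial. Schinzel's Hypothesis H predicts that $n$ and $f(n)$ are prime together infinitely often, unless a congruence forbids it. Progress towards this is measured in two ways: by the number of prime factors, and by the size of the greatest one.

Write $P_r$ for an integer with at most $r$ prime factors, counted with multiplicity. In the absence of local obstructions, Iwaniec \cite{Iw1} and Lemke Oliver \cite{LO} proved that $f(n)=P_2$ infinitely often, with no control on $n$. At prime arguments Richert \cite{Ri} obtained $f(p)=P_5$, and Wu and Xi \cite{WX} obtained $f(p)=P_4$. Thus the pair $n$, $f(n)$ is known to have at most five prime factors in total infinitely often.

We lower this total to four for all but boundedly many translates of $f$. Call $h\in\bZ$ \emph{admissible} if $xf(x+h)$ has no fixed prime divisor.

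\begin{theorem}\label{thm:P2}
There is an absolute constant $K$ with the following property. For every irreducible quadratic $f$, and for all but at most $K$ admissible $h$, there are infinitely many $n$ such that
\[n=P_2\qquad\text{and}\qquad f(n+h)=P_2.\]
\end{theorem}

Neither $P_2$ can be replaced by a prime without a new result of the type $f(p)=P_2$ or a solution of Landau's problem.

Let $P^+(n)$ be the greatest prime factor of $n$. Dartyge \cite{Da} announced that $P^+(p^2+1)>p^{0.78}$ infinitely often. Wu and Xi \cite{WX} reached the exponent $0.847$, and we know of no later improvement.

\begin{theorem}\label{thm:P+}
Let $\vartheta<\frac{31}{32}=0.96875$. There is a constant $K(\vartheta)$ with the following property. For every irreducible quadratic $f$, and for all but at most $K(\vartheta)$ integers $h$, there are infinitely many primes $p$ such that
\[P^+(f(p+h))>p^{\vartheta}.\]
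\end{theorem}

The shift is fixed while $p\to\infty$. This distinguishes Theorems \ref{thm:P2} and \ref{thm:P+} from results such as \cite{GMPP}, in which the family of polynomials grows with the argument.

Dartyge \cite{Da} also passed the exponent $1$ for $n^2+1$ with $n=P_{12}$, and Wu and Xi \cite{WX} did so with $n=P_{11}$. Here our improvement has no exceptions.

\begin{theorem}\label{thm:D}
For every irreducible quadratic $f$ there is $c>0$ such that
\[P^+(f(n))>n^{1+c}\]
for infinitely many $n=P_2$.
\end{theorem}

We should say what is not proved. We can neither remove nor locate the exceptional shifts, so Theorems \ref{thm:P2} and \ref{thm:P+} say nothing about one prescribed polynomial such as $x^2+1$. The argument $n$ in Theorem \ref{thm:P2} need not be prime, and we do not obtain $f(p)=P_3$. We also stop short of the exponent $1$ at primes.

The first two theorems rest on the following idea. Fix $k$ shifts $h_i$ and write $p=n-h_i$, so that all the shifts lead to the same value $f(n)$. We weight $n$ by the Maynard--Tao sieve \cite{May}, which makes many of the $n-h_i$ free of small prime factors. A linear sieve applied to these numbers then obeys a law of large numbers, and is therefore uncorrelated with \emph{every} bounded function of $n$. Its level is limited only by pair correlations, which we evaluate up to $X^{5/8}$. This gives the Brun--Titchmarsh constant $16/5$ for all moduli up to $X^{1-\varepsilon}$, and $\frac{31}{32}=\frac12+\frac32\cdot\frac5{16}$. The quadratic Brun--Titchmarsh theorem quoted in \cite{WX} is not used. Second moments under Maynard's weights go back to Banks, Freiberg and Maynard \cite{BFM}, and the variance of linear sieve weights was used by Matom\"aki \cite{Mat} to find $P_2$ in very short intervals.

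Section \ref{sec:cong} contains the estimates for quadratic congruences, and Section \ref{sec:weights} constructs the sieve weights. Theorems \ref{thm:P+}, \ref{thm:D} and \ref{thm:P2} are proved, in this order, in Sections \ref{sec:P+}--\ref{sec:P2}. A counting lemma for matrices is proved in the appendix.

\smallskip
\noindent{\bf Notation.} The letters $p,q$ denote primes and $\gamma_0$ is Euler's constant. We assume that $f$ has positive leading coefficient, and $\rho(d)$ is the number of its roots modulo $d$. The function $\psi\ge0$ is smooth, supported in $[1,2]$, and has integral $1$. We write $\bE$ for the mean of a periodic function, $m\sim M$ for $M<m\le2M$, and $U\lessapprox V$ for $U\ll X^{o(1)}V$.

We fix a small $\varepsilon>0$, then $\eta>0$ small in terms of $\varepsilon$, and let $X\to\infty$ last. Put $z=X^\eta$. An integer is \emph{rough} if it has no prime factor below $z$. Implied constants may depend on all fixed parameters, except that those in terms $O(\eta^j\cdots)$ are absolute.

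\section{Quadratic congruences in arithmetic progressions}\label{sec:cong}

\subsection{A bilinear estimate}
Let $P$ be either $f$ or $(x-h)(x-h')$ with fixed $h\ne h'$. Given a class $n_0\md r$ and bounded real coefficients $\alpha,\beta$, put
\[
\mathscr E=\sum_{m,\nu}\sum_{e,\omega}\alpha(m,\nu)\beta(e,\omega)
\Bigg(\sum_{\substack{n\equiv\nu\md m,\ n\equiv\omega\md e\\ n\equiv n_0\md r}}\psi\Big(\frac nX\Big)-\frac X{mer}\Bigg).
\]
Here $m,e$ are rough and squarefree, $m,e,r$ are pairwise coprime, $\nu$ runs over the roots of $P$ modulo $m$, and $\omega$ runs over classes modulo $e$.

\begin{lemma}\label{lm:bilinear}
There is $\delta=\delta(\varepsilon,\eta)>0$ such that $\mathscr E\ll X^{1-\delta}/r$ whenever $r$ and the supports of $\alpha,\beta$ satisfy one of the following.
\begin{enumerate}
\item[(i)] $P=f$, $\ e\mid P(\omega)$, $\ r\le X^{\varepsilon/100}$, $\ m\le X^{1-\varepsilon}$ and $e\le X^{1/4-\varepsilon}$.
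\item[(ii)] $P=(x-h)(x-h')$, $\ e\mid P(\omega)$, $\ r\le X^{\varepsilon/100}$, and
\[(m,\nu-h),\ (m,\nu-h')\le X^{1/2-\varepsilon},\qquad (e,\omega-h),\ (e,\omega-h')\le X^{1/8-\varepsilon}.\]
\item[(iii)] $P=f$, $\ \omega=0$, $\ mr\le X^{1-\varepsilon}$ and $re^2\le X^{1/5-\varepsilon}$.
\end{enumerate}
\end{lemma}

The proof follows the dispersion method of Iwaniec \cite{Iw1}. For $r=1$, the range in (i) was found by Merikoski \cite{Me} for $x^2+1$ under Selberg's eigenvalue conjecture, and by Grimmelt and Merikoski \cite{GM} unconditionally for polynomials $ax^2+h$ of negative discriminant. We need arbitrary discriminants and the extra modulus $r$, so we give a full proof.

\subsection{Counting matrices}
Let $G=\mathrm{SL}_2(\bR)$ and $\Gamma=\mathrm{SL}_2(\bZ)$. Normalize Haar measure so that $\Gamma\backslash G$ has volume $1$, and let $\|\cdot\|$ be the Euclidean norm on matrices. For a congruence subgroup $\Gamma'$ and $\fa\in G$, put
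\[
\kappa(\Gamma',\fa,Y)=\frac{[\Gamma:\Gamma']}{Y}\sum_{\substack{\gamma\in\Gamma'\\ \|\fa^{-1}\gamma\fa\|\le Y\log X}}\frac1{\|\fa^{-1}\gamma\fa\|}.
\]

\begin{lemma}\label{lm:count}
Let $F$ be a $C_0$-Lipschitz function on real $2\times2$ matrices, supported on those with norm in $[1/C_0,C_0]$. Let $\Theta:\Gamma\to\bR$ be left invariant under $\Gamma_1$ and right invariant under $\Gamma_2$, both congruence subgroups. Let $\fa,\fb\in G$ and $X=Y_0Y_1Y_2$ with $Y_j\ge1$. Then
\[
\sum_{\gamma\in\Gamma}\Theta(\gamma)F\Big(\frac{\fa^{-1}\gamma\fb}{\sqrt X}\Big)
=\bE\Theta\int_GF\Big(\frac g{\sqrt X}\Big)\ud g
+O_{C_0}\Big(\frac{X\,\bE|\Theta|}{Y_0^{1/25}}(1+\kappa_1+\kappa_2)\Big),
\]
where $\kappa_1=\kappa(\Gamma_1,\fa,Y_1)$ and $\kappa_2=\kappa(\Gamma_2,\fb,Y_2)$.
\end{lemma}

We shall bound $\kappa$ by the following observation. Suppose that in a fixed rational basis $\fa$ is diagonal with entries $S^{\pm1/2}$, where $1\le S\le X$. The diagonal entries of $\gamma$ in that basis determine the product of the other two. By the divisor bound, $\lessapprox R^2$ non-triangular $\gamma$ satisfy $\|\fa^{-1}\gamma\fa\|\le R\le X$. A triangular $\gamma$ is unipotent up to sign. Hence, in the range $\|\fa^{-1}\gamma\fa\|\le Y\log X\le X$,
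\begin{equation}\label{eq:basic}
\sum_{\gamma\text{ not triangular}}\frac1{\|\fa^{-1}\gamma\fa\|}\lessapprox Y,\qquad
\sum_{\gamma\text{ triangular}}\frac1{\|\fa^{-1}\gamma\fa\|}\lessapprox S.
\end{equation}

\subsection{Roots and binary forms}\label{ss:forms}
We use the classical correspondence between roots and forms, as in \cite{Ho,DFI}. Write $P=ax^2+bx+P(0)$, with discriminant $\Delta\neq0$. If $m\mid P(n)$, the form $[am,2an+b,P(n)/m]$ has discriminant $\Delta$. It therefore equals $Q\circ\gamma$, with $\gamma\in\Gamma$ and $Q$ in a fixed finite set. Conversely, if $Q\circ\gamma=[A,B,C]$, put
\[m(\gamma)=A/a,\qquad n(\gamma)=(B-b)/(2a),\qquad C(\gamma)=C.\]
Then $P(n(\gamma))=m(\gamma)C(\gamma)$. With $u_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ we have
\[m(\gamma u_t)=m(\gamma),\qquad n(\gamma u_t)=n(\gamma)+tm(\gamma),\qquad C(\gamma u_t)=At^2+Bt+C.\]
So each root $\nu\md m$ gives a form $Q$ and a coset $\{\gamma u_t\}_{t\in\bZ}$, along which $n(\cdot)$ runs over the class $\nu$. Distinct pairs $(m,\nu)$ give distinct data. Denote the columns of $\gamma$ by $\gamma',\gamma''$.

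Let $m\sim M$. We can arrange that $|\fa^{-1}\gamma'|\ll\sqrt M$ for a suitable $\fa\in G$ preserving $Q$. If $P=f$, take $\fa=1$, after multiplying $\gamma$ on the left by an automorph when $Q$ is indefinite. If $P$ is reducible, localize also $m_1=(m,\nu-h)\sim M_1$ and $m_2=(m,\nu-h')\sim M_2$. Then $m=m_1m_2$, and $Q\circ\gamma$ is the product of the primitive linear forms
\[m_2x+\frac{n-h}{m_1}\,y\qquad\text{and}\qquad m_1x+\frac{n-h'}{m_2}\,y.\]
Thus the two linear factors of $Q$ take the values $\pm m_1,\pm m_2$ at $\gamma'$. We take for $\fa$ one of the two matrices which scale these factors by $(M_1/M_2)^{\pm1/2}$.

Choose a fixed smooth $\phi\ge0$, compactly supported in the region $Q>0$, such that $\phi(\fa^{-1}\gamma'/\sqrt M)\ge1$ for all these $\gamma$. Put $T=X/M$ and $\fb=\mathrm{diag}(T^{1/2},T^{-1/2})$. For $t\ll T$, let
\begin{equation}\label{eq:W}
W_t(\gamma)=\phi\Big(\frac{\fa^{-1}\gamma'}{\sqrt M}\Big)\psi\Big(\frac{n(\gamma)}X\Big)\psi\Big(\frac{n(\gamma u_t)}X\Big).
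\end{equation}
The matrix $g=\fa^{-1}\gamma\fb/\sqrt X$ has first column $\fa^{-1}\gamma'/\sqrt M$, and $Q\circ g=[A/M,B/X,*]$. Its second column is determined by the first, by $B/X$ and by $\det g=1/X$, so it is bounded on the support of $W_t$. Hence $W_t(\gamma)=F(g)$ with $F$ as in Lemma \ref{lm:count} and $C_0\ll1$. The same holds if the last factor in \eqref{eq:W} is omitted.

\begin{lemma}\label{lm:quadric}
Let $P=f$, $\fa=1$ and $X^{-1/5}\le T\le X^{1/5}$. Suppose that $\Theta(\gamma)$ depends only on $Q\circ\gamma$ modulo $d$, where $d\ll X^{1/5-\varepsilon}$. Then the formula of Lemma \ref{lm:count} holds with error $\lessapprox X^{1-2\varepsilon/25}\,\bE|\Theta|$.
\end{lemma}

\begin{proof}
Take $Y_1=X^{2/5-\varepsilon}$ and $Y_2=X^{3/5-\varepsilon}$. It suffices to show that $\kappa_1,\kappa_2\lessapprox1$.

Let $\Gamma_1$ be the stabilizer of $Q$ modulo $d$. Its index is at most the number of solutions of $B^2-4AC\equiv\Delta\md d$, which is $\lessapprox d^2$. For $Q=[A_0,B_0,D_0]$ put $J=\left(\begin{smallmatrix}-B_0&-2D_0\\2A_0&B_0\end{smallmatrix}\right)$, so that $J^2=\Delta$. Each $\gamma\in\Gamma_1$ commutes with $J$ modulo $d$. Write $\gamma=\gamma_++\gamma_-$ with $\gamma_\pm=\frac12(\gamma\pm J\gamma J^{-1})$. The integral matrix $2\Delta\gamma_-$ is divisible by $d$ and lies in a fixed plane, so it has $O((1+R/d)^2)$ possible values when $\|\gamma\|\le R$. The element $\gamma_+$ of the quadratic field $\mathbf Q(J)$ has bounded denominator and norm $1-\det\gamma_-$, so it then has $\lessapprox1$ possible values. Hence $\kappa_1\lessapprox1+d^2/Y_1\ll1$.

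Let $\Gamma_2=\Gamma(d)$, of index at most $d^3$. The diagonal entries of its elements are $1$ modulo $d$, and their sum is $2$ modulo $d^2$. So $\lessapprox(1+R/d)(1+R/d^2)$ non-triangular elements have $\|\fb^{-1}\gamma\fb\|\le R$. Adding the triangular ones, we get $\kappa_2\lessapprox1+(d^3+d^2X^{1/5})/Y_2\ll1$.
\end{proof}

\subsection{Proof of Lemma \ref{lm:bilinear}}
Localize $m$ as in \S\ref{ss:forms}, and note that $T\gg rX^{\varepsilon/2}$. We may assume $T\le X^{1/4}$ in cases (i) and (ii), and $T\le X^{1/5}$ in case (iii). Otherwise $mer\ll X^{1-\varepsilon/2}$, and Poisson summation suffices. Throughout, $m$ and $e$ are coprime to $r$.

Let $\chi(\gamma)$ be the indicator of the conditions that $m(\gamma),n(\gamma)$ are integers, $(m(\gamma),r)=1$ and $n(\gamma)\equiv n_0\md r$. It depends only on $Q\circ\gamma$ modulo $2ar$, and averaging along $\gamma u_t$ gives $\bE\chi\le1/r$.

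In cases (i) and (ii), $Q$ factors as $L_1L_2$ modulo each $p\mid e$. We have $p\mid C(\gamma)$ exactly when $L_1$ or $L_2$ vanishes at $\gamma''$, and then $B\equiv\pm\det(L_1,L_2)$ accordingly. So there is an isotropic line $\ell_{e,\omega}$ modulo $e$ such that $\gamma''\in\ell_{e,\omega}$ if and only if $e\mid C(\gamma)$ and $n(\gamma)\equiv\omega\md e$. When $(m(\gamma),e)=1$, the second condition implies the first. Put
\[
\Theta_{e,\omega}(\gamma)=
\begin{cases}
\one_{\gamma''\in\ell_{e,\omega}}-\prod_{p\mid e}(p+1)^{-1}&\text{in cases (i), (ii)},\\
\one_{(m(\gamma),e)=1}\big(\one_{e\mid n(\gamma)}-1/e\big)&\text{in case (iii)}.
\end{cases}
\]
This function has period $e$, mean zero, and $\bE|\Theta_{e,\omega}|\le2/e$. With $\mathscr B=\chi\sum_{e,\omega}\beta(e,\omega)\Theta_{e,\omega}$ and $\gamma$ attached to $(m,\nu)$, we have
\[
\mathscr E=\sum_{m,\nu}\alpha(m,\nu)\sum_{j\in\bZ}\psi\Big(\frac{n(\gamma u_j)}X\Big)\mathscr B(\gamma u_j)+O\Big(\frac{X^{1+o(1)}}{rz}\Big).
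\]
Indeed, the main terms match by Poisson summation modulo $mr$, since $\prod_{p\mid e}(p+1)=e(1+O(1/z))$. The added terms with $(m,e)>1$ have main terms $\lessapprox X/(rz)$ in total, and they count only those $n$ with $p^2\mid P(n)$ for some $p\nmid r$ in $[z,X^{1/4}]$.

Apply Cauchy's inequality in $(m,\nu)$, and extend the sum to all cosets with the weight $\phi$. It now suffices to prove, for each $Q$ and $\fa$ and some $\delta>0$, that
\begin{equation}\label{eq:disp}
\sum_{\substack{t\ll T\\ r\mid t}}\ \sum_{e_1,\omega_1,e_2,\omega_2}\Big|\sum_{\gamma\in\Gamma}W_t(\gamma)\Theta(\gamma)\Big|\ll\frac{TX^{1-\delta}}{r^2},
\end{equation}
where $\Theta(\gamma)=\chi(\gamma)\Theta_{e_1,\omega_1}(\gamma)\Theta_{e_2,\omega_2}(\gamma u_t)$.

\emph{The terms with $(e_1,e_2)>1$.} By the divisor bound, $\lessapprox X/r$ matrices $\gamma$ occur. Let $N(\gamma)$ denote $C(\gamma)$ in cases (i), (ii) and $n(\gamma)$ in case (iii). For a prime $p\ge z$, on the support of the weights,
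\[\sum_{e,\omega:\ p\mid e}|\Theta_{e,\omega}(\gamma)|\lessapprox\one_{p\mid N(\gamma)}+1/p,\]
and likewise at $\gamma u_t$. We may assume $p\nmid r$, and in case (iii) also $p\nmid m(\gamma)$. Then $p\mid N(\gamma u_t)$ confines $t$ to at most two classes modulo $p$. Summing over $t$, $p$ and $\gamma$ in turn, we get a contribution $\lessapprox\frac Xr\big(\frac T{rz}+1\big)$, which is acceptable.

From now on $(e_1,e_2)=1$. By the Chinese remainder theorem, $\bE\Theta=0$ and $\bE|\Theta|\le4/(re_1e_2)$. In case (iii), \eqref{eq:disp} follows from Lemma \ref{lm:quadric} with $d=2are_1e_2$.

\emph{Cases \textup{(i)} and \textup{(ii)}.} Inside $\Gamma(2ar)$, let $\Gamma_1$ be the stabilizer of $\ell_{e_1,\omega_1}$ and $\ell_{e_2,\omega_2}$. Let $\Gamma_2$ be the stabilizer of the lines $(0:1)$ modulo $e_1$ and $(t:1)$ modulo $e_2$. Both have index $\ll r^3e_1e_2$. We apply Lemma \ref{lm:count} with $Y_1=Y_2=Y=X^{1/2-\varepsilon}$.

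Let $N_j(\gamma)$ count the quadruples $(e_1,\omega_1,e_2,\omega_2)$ for which $\gamma\in\Gamma_j$. Trivially $N_j\lessapprox Y$. We claim that, in the ranges occurring in $\kappa_1$ and $\kappa_2$,
\begin{equation}\label{eq:kernels}
\sum_\gamma\frac{N_1(\gamma)}{\|\fa^{-1}\gamma\fa\|}\lessapprox Y,\qquad
\sum_\gamma\frac{N_2(\gamma)}{\|\fb^{-1}\gamma\fb\|}\lessapprox Y.
\end{equation}
Granting this, the remaining part of \eqref{eq:disp} is $\lessapprox rTX^{1-2\varepsilon/25}$. That is acceptable because $r^3\le X^{3\varepsilon/100}$.

If $\gamma\in\Gamma_2$, then $e_1$ and $e_2$ divide the upper right entries of $\gamma$ and $u_t^{-1}\gamma u_t$ respectively. When both entries are non-zero we have $N_2\lessapprox1$, and \eqref{eq:basic} gives a total $\lessapprox Y+T\ll Y$. Otherwise $\gamma$ or $u_t^{-1}\gamma u_t$ equals $\pm\left(\begin{smallmatrix}1&0\\j&1\end{smallmatrix}\right)$. As $\fb^{-1}u_t\fb$ is bounded, we then have $\|\fb^{-1}\gamma\fb\|\gg1+|j|$, and the trivial bound for $N_2$ suffices.

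If $\gamma\in\Gamma_1$, then $e_1e_2$ divides the resultant of the binary forms $Q(\mathbf v)$ and $\det(\mathbf v,\gamma\mathbf v)$. When the resultant is non-zero we have $N_1\lessapprox1$, and \eqref{eq:basic} gives a total $\lessapprox Y$. Otherwise $\gamma$ fixes a complex isotropic line of $Q$. In case (i) it fixes the conjugate line too, so it is one of $O(\log X)$ automorphs, and the trivial bound suffices. The same applies to $\gamma=\pm1$ in case (ii).

It remains to treat, in case (ii), those $\gamma\ne\pm1$ which fix one rational isotropic line. Then $\pm\gamma$ is unipotent, and it fixes the other line modulo $p$ only if $p$ divides the non-zero matrix $\pm\gamma-1$. The two lines correspond to the roots $h$ and $h'$. So the parts of $e_1,e_2$ belonging to one root have $\lessapprox1$ possible values, and $N_1\lessapprox X^{1/4-2\varepsilon}$. Since
\[S=\max(M_1/M_2,M_2/M_1)\ll X/(M_1M_2)\ll T\le X^{1/4},\]
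the second bound in \eqref{eq:basic} gives a total $\lessapprox Y$. This proves \eqref{eq:kernels}. \qed

\section{Sieve weights}\label{sec:weights}

\subsection{Weights on rough divisors}\label{ss:weights}
A \emph{weight of level $(\theta_1,\theta_2)$} is a function $\xi(N)=\sum_{d\mid N}\lambda(d)$, where $\lambda$ is supported on rough squarefree numbers and
\[\lambda(p_1\cdots p_j)=\Lambda_j\Big(\frac{\log p_1}{\log X},\dots,\frac{\log p_j}{\log X}\Big).\]
Here $\Lambda_j$ is symmetric, Riemann integrable, independent of $X$ and bounded by $1$ in absolute value. It must vanish unless its arguments can be split into two groups with sums at most $\theta_1$ and $\theta_2$. The constant $1$ is such a weight. We have $|\xi(N)|\le2^{3/\eta}$ for $1\le N\le X^3$. By the prime number theorem in progressions we may define
\[\av\xi=\lim_{X\to\infty}\sum_d\frac{\lambda(d)}d=\lim_{X\to\infty}\sum_d\frac{\lambda(d)\rho(d)}d.\]

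Approximating $\Lambda_j$ by step functions on a fine grid, we get weights $\xi^\flat\le\xi\le\xi^\sharp$ of level $(\theta_1+\varepsilon,\theta_2+\varepsilon)$ whose means are as close as we please. All $d$ whose primes lie in a given multiset of grid intervals can be factored according to the same rule. So the coefficients of $\xi^\flat,\xi^\sharp$ are finite linear combinations of convolutions
\begin{equation}\label{eq:conv}
\sum_{me=d,\ (m,e)=1}\alpha(m)\beta(e),\qquad m\le X^{\theta_1+\varepsilon},\quad e\le X^{\theta_2+\varepsilon},
\end{equation}
with $\alpha,\beta$ bounded. If $\theta_2=0$, only $e=1$ occurs.

The basic examples are Rosser's weights $\xi^\pm_{D,\zeta}$. For these, $\lambda(d)=\mu(d)$ if $d=p_1\cdots p_j$ with $X^\zeta>p_1>\dots>p_j\ge z$ and $p_1\cdots p_{l-1}p_l^3<X^D$ for all odd (respectively even) $l\le j$. Otherwise $\lambda(d)=0$. They bound from above and below the indicator of having no prime factor in $[z,X^\zeta)$. For $D\ge\zeta$ and $D\ge2\zeta$ respectively, the linear sieve \cite[Chapter 12]{FI} gives
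\begin{equation}\label{eq:linear}
\av{\xi^+_{D,\zeta}}\le\frac\eta\zeta F^+\Big(\frac D\zeta\Big),\qquad
\av{\xi^-_{D,\zeta}}\ge\frac\eta\zeta F^-\Big(\frac D\zeta\Big).
\end{equation}
Here $sF^+(s)=2\ue^{\gamma_0}$ on $[1,3]$, $\ 4F^-(4)=2\ue^{\gamma_0}\log3$, $\ (sF^-(s))'=F^+(s-1)$ for $s>2$, and $F^-\le1$.

As Iwaniec \cite{Iw2} observed, these weights have level $(\theta_1,\theta_2)$ whenever $\theta_1+\theta_2=D$ with $\theta_1,\theta_2\ge0$. Indeed $p_1\cdots p_{l-1}p_l^2\le X^D$ for every $l$, so each prime in turn fits into one of the two groups.

For the primes below $z$ we use the fundamental lemma \cite[Theorem 19.1]{Ko}. In a sieve problem of bounded dimension with primes below $y$, it provides upper and lower sieves of level $y^s$, $s\ge2$, with coefficients bounded by $1$ and main terms of relative error $O(s^{-s/2})$.

Call $v(n)=\sum_{r,n_0}c(r,n_0)\one_{n\equiv n_0\md r}$ \emph{short} if it involves only $r\le X^{\varepsilon/100}$ with $P^+(r)<z$, and $\sum_{n_0}|c(r,n_0)|\ll(\tau(r)\log X)^{O(1)}$. For any function $v$, write
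\[\mathscr S[v]=\sum_n\psi(n/X)v(n).\]

\begin{lemma}\label{lm:short}
Let $v\ge0$ be short with $\bE v\gg(\log X)^{-O(1)}$, and let $h\ne h'$ be fixed. With errors $o(X\bE v)$, we have
\begin{align}
\mathscr S[v\,\xi(f(n))]&\approx\av\xi\,X\bE v,\label{eq:a}\\
\mathscr S[v\,\xi(n-h)\xi'(n-h')]&\approx\av\xi\av{\xi'}\,X\bE v,\label{eq:b}\\
\mathscr S[v\,\one_{n-h\ \mathrm{prime}}\,\xi(f(n))]&\approx\ue^{\gamma_0}\eta\av\xi\,X\bE(v\one_{n-h\ \mathrm{rough}}).\label{eq:c}
\end{align}
The weights have level $(1-2\varepsilon,\frac14-2\varepsilon)$ in \eqref{eq:a}, level $(\frac12-2\varepsilon,\frac18-2\varepsilon)$ in \eqref{eq:b}, and level $(\frac12-2\varepsilon,0)$ in \eqref{eq:c}.
\end{lemma}

\begin{proof}
Since $v\ge0$ and the weights are bounded, it suffices to prove \eqref{eq:a} and \eqref{eq:b} for coefficients of the form \eqref{eq:conv}. Expand $v$ and apply Lemma \ref{lm:bilinear}(i) and (ii) respectively. In \eqref{eq:b}, rough divisors of $n-h$ and $n-h'$ are automatically coprime, and the non-coprime pairs contribute $\lessapprox X/z$ to the main term. Formula \eqref{eq:c} follows from the Bombieri--Vinogradov theorem, since $f(h)\ne0$ and $\prod_{p<z}(1-1/p)^{-1}=(\ue^{\gamma_0}\eta+o(1))\log X$.
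\end{proof}

\subsection{Averaging over finitely many shifts}\label{ss:shifts}
Put $L=2^{6/\eta}\eta^{-6}$, $\ t_0=(\ue^{L/8}-1)/L$ and $k=\lceil2t_0\rceil+2$. Following Maynard \cite{May}, let $g(t)=(1+Lt)^{-1}$ on $[0,t_0]$ and $g(t)=0$ elsewhere. Then
\begin{equation}\label{eq:g}
a_1:=\int g=\frac18,\qquad \frac1{2L}\le a_2:=\int g^2\le\frac1L,\qquad \int tg(t)^2\,\ud t\le\frac{a_1}L\le\frac{a_2}4.
\end{equation}

Let $h_1,\dots,h_k$ be distinct integers which are congruent modulo $\prod_{p\le k+2}p$. Such integers can be found in any set of more than
\begin{equation}\label{eq:K}
K=k\prod_{p\le k+2}p
\end{equation}
integers. Note that $K$ depends only on $\eta$.

Fix $p_0>2k+4$ exceeding every prime factor of the leading coefficient and the discriminant of $f$, of each $f(h_i)$, and of each $h_i-h_j$ with $i\ne j$. Choose $n_1$ so that no $n_1-h_i$ has a prime factor $p\le p_0$. If the $h_i$ are admissible, require the same of $f(n_1)$. This is possible: for $p\le k+2$ the $h_i$ coincide modulo $p$, and for larger $p$ at most $k+2$ classes are excluded.

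Put $z_0=\exp(\sqrt{\log X})$. Let $\mathscr N$ be the set of $n$ congruent to $n_1$ modulo $\prod_{p\le p_0}p^{1+v_p(f(n_1))}$ for which $f(n)\prod_i(n-h_i)$ has no prime factor in $(p_0,z_0)$. Let $\one_0(n)$ and $\one_i(n)$ be the indicators that $f(n)$ and $n-h_i$, respectively, have no prime factor in $[z_0,z)$. Define
\[
w(n)=\one_{\mathscr N}(n)\one_0(n)\Bigg(\sum_{s_1\cdots s_k<z}\ \prod_{i=1}^k\frac{\mu(s_i)c_{s_i}(n-h_i)}{\varphi(s_i)}\,g\Big(\frac{k\log s_i}{\log z}\Big)\Bigg)^2,
\]
where $c_s$ is the Ramanujan sum and the $s_i$ have no prime factor below $z_0$. The bracket is a sum over $d_i\mid n-h_i$ with $d_1\cdots d_k<z$ and coefficients $(\log X)^{O(1)}$. In particular $w(n)\lessapprox1$ for $n\asymp X$.

On the support of $w$, the value $f(n)$ is a fixed integer times a rough number, and it is rough in the admissible case. Also $\one_i(n)=1$ there exactly when $n-h_i$ is rough. Put
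\[\mathscr I=X\bE w,\qquad \mathscr J=X\sum_{i=1}^k\bE(w\one_i),\qquad \mathscr K=X\sum_{1\le i\ne j\le k}\bE(w\one_i\one_j).\]

\begin{lemma}\label{lm:moments}
Each of these means is $\gg(\log X)^{-O(1)}$. With absolute implied constants, $\mathscr I\ll\mathscr J/L$ and $\mathscr I\mathscr K\ll\mathscr J^2$.
\end{lemma}

\begin{proof}
Expand all the factors involving primes in $[z_0,z)$ as divisor sums, and compare with the model in which $f(n),n-h_1,\dots,n-h_k$ are evaluated at independent variables. The only terms that differ are those in which one prime is attached to two polynomials. They vanish in the true mean and contribute $O((\log X)^{O(1)}/z_0)$ in the model. So we may work in the model.

The functions $\mu(s)c_s/\varphi(s)$, for squarefree $s$, are orthogonal with mean square $1/\varphi(s)$. They equal $1/\varphi(s)$ on integers coprime to $s$. Put $\mathscr L=\log z\prod_{p<z_0}(1-1/p)$. By the fundamental lemma, the sum of $\mu^2(s)/\varphi(s)$ over $s\le z^t$ without prime factors below $z_0$ is $(t+o(1))\mathscr L$. Also $\bE\one_i=(\ue^{-\gamma_0}+o(1))/\mathscr L$ for $i\ge1$. Hence, for $l=0,1,2$, the mean of $w$ times $l$ distinct indicators $\one_i$ is
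\[(\ue^{-l\gamma_0}I_l+o(1))\,\mathscr L^k\,\bE(\one_{\mathscr N}\one_0),\]
where
\[I_l=\int\Big(\int\one_{t_1+\dots+t_k<1}\prod_ig(kt_i)\,\ud t_1\cdots\ud t_l\Big)^2\ud t_{l+1}\cdots\ud t_k>0.\]

Dropping the constraint gives $I_l\le a_1^{2l}a_2^{k-l}k^{-k-l}$. By \eqref{eq:g} and Markov's inequality, the region $t_2+\dots+t_k<\frac12$ carries at least half of the mass of $\prod_{i\ge2}g(kt_i)^2$. The constraint is void there, since $t_0<k/2$. So $I_1\ge\frac12a_1^2a_2^{k-1}k^{-k-1}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lm:w}
If $\eta$ is small enough in terms of $\varepsilon$ alone, then \eqref{eq:a}--\eqref{eq:c} hold for $v=w$, $w\one_i$ and $w\one_i\one_j$, with errors $O(\eta^6X\bE v)$.
\end{lemma}

\begin{proof}
Consider $v=w\one_i\one_j$, the other cases being the same. On its support we may set $d_i=d_j=1$ in the bracket, which then involves only the other shifts.

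Let $\sigma_1^\pm$ be sieves of level $X^{\varepsilon/400}$ for the condition on the primes in $(p_0,z_0)$. Let $\sigma_2^\pm$ be sieves of the same level for $\one_0\one_i\one_j$. Replace the product of these two conditions by
\[\sigma_1^+\sigma_2^+\qquad\text{or}\qquad\sigma_1^-\sigma_2^++\sigma_1^+\sigma_2^--\sigma_1^+\sigma_2^+.\]
This gives short functions $v^-\le v\le v^+$. The first sieve has relative error $o(1)$. The second has dimension at most $4$, whatever $k$ and $f$ are, and it is independent of the bracket in the model above. Hence
\[\bE(v^+-v^-)\ll s^{-s/2}\,\bE v,\qquad s=\varepsilon/(400\eta),\]
with an absolute constant.

Apply Lemma \ref{lm:short} to $v^+$. Returning to $v$ costs $O(2^{6/\eta}s^{-s/2}X\bE v)$ on each side, and $2^{6/\eta}s^{-s/2}\le\eta^6$ for small $\eta$.
\end{proof}

The next lemma is the law of large numbers described in the introduction.

\begin{lemma}\label{lm:transfer}
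Let $\xi$ be a weight of level $(\frac12-2\varepsilon,\frac18-2\varepsilon)$ with $|\av\xi|\le1$. For every function $\Phi$ with $|\Phi|\le3$ on $[X,2X]$,
\[
\sum_{i=1}^k\mathscr S[w\one_i\Phi\,\xi(n-h_i)]=\av\xi\sum_{i=1}^k\mathscr S[w\one_i\Phi]+O(\eta^3\mathscr J).
\]
\end{lemma}

\begin{proof}
Put $\Sigma(n)=\sum_{i=1}^k\one_i(n)(\xi(n-h_i)-\av\xi)$ and expand $\mathscr S[w\Sigma^2]$. The diagonal is $O(2^{6/\eta}\mathscr J)$. Off the diagonal the main terms from \eqref{eq:b} cancel, which leaves $O(\eta^6\mathscr K)$ by Lemma \ref{lm:w}. By Cauchy's inequality and Lemma \ref{lm:moments},
\[\mathscr S[w|\Sigma|]^2\ll\mathscr I\,(2^{6/\eta}\mathscr J+\eta^6\mathscr K)\ll\eta^6\mathscr J^2,\]
with absolute constants.
\end{proof}

Finally, the number of $n\le2X$ such that $q^2$ divides $f(n)$ or some $n-h_i$, for a prime $q\in[z,X^{1-\varepsilon}]$, is
\begin{equation}\label{eq:squares}
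O(X/z+X^{1-\varepsilon}).
\end{equation}
These $n$ contribute $o(\mathscr J)$ to all the sums above.

\section{Proof of Theorem \ref{thm:P+}}\label{sec:P+}

We use the Chebyshev--Hooley method \cite{Ho}. Let $\frac12<\vartheta<\frac{31}{32}$ and put $D=\frac58-4\varepsilon$. Choose $\varepsilon<\frac1{100}$ so small that
\begin{equation}\label{eq:choice}
\frac2D\Big(\vartheta-\frac12+2\varepsilon\Big)<\frac32-\varepsilon.
\end{equation}
Take $h_1,\dots,h_k$ as in \S\ref{ss:shifts}. Suppose that, for some large $X$, we have $P^+(f(n))\le X^\vartheta$ whenever $n\in[X,2X]$ and some $n-h_i$ is prime. Consider the weights
\[
Z_1(N)=\sum_{\substack{q\mid N\\ z\le q\le X^{1/2-2\varepsilon}}}\frac{\log q}{\log X},\qquad
Z_2(N)=\sum_{\substack{q\mid N\\ X^{1/2-2\varepsilon}<q\le X^\vartheta}}\frac{\log q}{\log X}.
\]
They satisfy $\av{Z_1}\le\frac12$ and $\av{Z_2}=\vartheta-\frac12+2\varepsilon$. Put
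\[H=\sum_{i=1}^k\mathscr S[w\one_i\,\one_{n-h_i\ \mathrm{prime}}\,Z_2(f(n))].\]

Outside the set counted in \eqref{eq:squares}, our assumption gives $Z_2(f(n))=2-Z_1(f(n))+o(1)$ in every term of $H$. By \eqref{eq:c} and Lemma \ref{lm:w},
\[H\ge\tfrac32\ue^{\gamma_0}\eta\mathscr J+O(\eta^6\mathscr J).\]

On the other hand, $\xi=\xi^+_{D,D/3}$ majorizes the indicator of the primes of size $X$, and $\av\xi\le2\ue^{\gamma_0}\eta/D$ by \eqref{eq:linear}. Apply Lemma \ref{lm:transfer} with $\Phi(n)=Z_2(f(n))$, and then \eqref{eq:a}. We obtain
\[H\le\frac{2\ue^{\gamma_0}\eta}D\Big(\vartheta-\frac12+2\varepsilon\Big)\mathscr J+O(\eta^3\mathscr J).\]
For $\eta$ small in terms of $\varepsilon$, these two bounds contradict \eqref{eq:choice}.

So for every large $X$ there are $i\le k$ and a prime $p\asymp X$ with $P^+(f(p+h_i))>X^\vartheta$. One index $i$ occurs for arbitrarily large $X$. Thus, for any exponent smaller than $\vartheta$, the $h_i$ cannot all be exceptional, and \eqref{eq:K} bounds the number of exceptions. As $\vartheta<\frac{31}{32}$ was arbitrary, the theorem follows. \qed

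\section{Almost prime arguments: proof of Theorem \ref{thm:D}}\label{sec:D}

In this section the constants in $O(\varepsilon)$ depend only on $f$ and $\psi$. Let $\mathscr P$ be the set of $n=P_2$ with no prime factor below $X^{1/12}$, and put
\[R_\ell=\sum_{n\in\mathscr P,\ \ell\mid f(n)}\psi(n/X).\]
By the prime number theorem, $R_1=(1+\log11+o(1))X/\log X$. Chebyshev's identity gives
\[\sum_\ell\Lambda(\ell)R_\ell=(2+o(1))R_1\log X.\]

The Bombieri--Vinogradov theorem holds for $\mathscr P$ by Motohashi's induction principle \cite{Mo}. So the terms $\ell\le X^{1/2-\varepsilon}$ contribute at most $(\frac12+o(1))R_1\log X$.

A larger $\ell$ which is not prime forces $f(n)=jv^2$ with $v>X^{1/10}$. This happens for $\lessapprox X^{9/10}$ values of $n$. Indeed, for $v\le X^{2/3}$ we count roots modulo $v^2$, and otherwise $j\ll X^{2/3}$ and each $j$ gives a Pell equation with $\lessapprox1$ solutions in our range. Therefore
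\begin{equation}\label{eq:cheb}
\sum_{q>X^{1/2-\varepsilon}}R_q\log q\ge\big(\tfrac32(1+\log11)+o(1)\big)X>5.09X.
\end{equation}

\begin{lemma}\label{lm:middle}
The primes $X^{1/2-\varepsilon}<q\le X^{1-10\varepsilon}$ contribute at most $(4.96+O(\varepsilon))X$ to \eqref{eq:cheb}.
\end{lemma}

\begin{proof}
Consider a range $X^{\theta-\varepsilon}<q\le X^\theta$, and put
\[\theta_1=1-\theta-3\varepsilon,\qquad\theta_2=\max(0,\tfrac\theta2-\tfrac25-2\varepsilon),\qquad D=\theta_1+\theta_2.\]
Majorize the indicator of $\mathscr P$ by $\sigma^+\xi^\sharp$. Here $\sigma^+$ is an upper sieve of level $X^\varepsilon$ for the primes below $z$, and $\xi^\sharp$ is a step majorant of $\xi^+_{D,1/12}$ as in \S\ref{ss:weights}. For small $\eta$ we have $\bE\sigma^+\le(1+\varepsilon)\ue^{-\gamma_0}/\log z$.

Let $r$ be the product of the modulus from $\sigma^+$ and the first variable in \eqref{eq:conv}, so that $qr\le X^{1-\varepsilon}$. If $\theta_2=0$, Poisson summation evaluates the resulting sums. Otherwise $re^2\le X^{1/5-\varepsilon}$, and Lemma \ref{lm:bilinear}(iii) applies with $m=q$. By \eqref{eq:linear}, our range contributes at most
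\[\varepsilon\big(12\ue^{-\gamma_0}F^+(12D)+O(\varepsilon)\big)X.\]

Now $D=\max(1-\theta,\frac35-\frac\theta2)+O(\varepsilon)$. Summing over the ranges, we get $O(\varepsilon X)$ plus $X$ times
\begin{align*}
&\ue^{-\gamma_0}\int_3^6F^+(s)\,\ud s+\int_{3/4}^{4/5}\frac{2\,\ud\theta}{1-\theta}+\int_{4/5}^1\frac{2\,\ud\theta}{\frac35-\frac\theta2}\\
&\qquad\le(7\ue^{-\gamma_0}-2\log3)+2\log\tfrac54+4\log2<1.734+0.447+2.773<4.96.
\end{align*}
Here we used $\int_3^6F^+=7F^-(7)-4F^-(4)$.
\end{proof}

\begin{lemma}\label{lm:top}
For $X^{9/10}\le M\le X^{11/10}$ we have $\sum_{q\sim M}R_q\ll_{f,\psi}X/(\log X)^2$.
\end{lemma}

\begin{proof}
Parametrize the pairs $(q,n)$ by matrices $\gamma$ as in \S\ref{ss:forms}, and weight all $\gamma\in\Gamma$ by the first two factors of \eqref{eq:W}. We sift the integers $A(B-b)=2a^2m(\gamma)n(\gamma)$ by the primes between a large constant and $X^{1/100}$. Lemma \ref{lm:quadric}, with $\frac1{10}$ in place of $\varepsilon$, gives total mass $O(X)$ and level of distribution $X^{1/10}$. The proportion of $\gamma$ modulo $p$ with $p\nmid A(B-b)$ is
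\[\Big(1-\frac{\rho(p)}{p+1}\Big)\Big(1-\frac1p\Big).\]
So the sieve has dimension $2$, and the fundamental lemma gives the bound.
\end{proof}

By Lemma \ref{lm:top}, the primes $X^{1-10\varepsilon}<q\le X^{1+\varepsilon}$ contribute $O(\varepsilon X)$ to \eqref{eq:cheb}. For small $\varepsilon$, Lemma \ref{lm:middle} then shows that $R_q>0$ for some $q>X^{1+\varepsilon}$. This proves Theorem \ref{thm:D} with $c=\varepsilon/2$. \qed

\section{Proof of Theorem \ref{thm:P2}}\label{sec:P2}

\subsection{A weighted sieve}
We use Richert's logarithmic weights \cite{Ri}. Let $D=\theta_1+\theta_2$ with $\frac34D\le\theta_1$, and write $t_q=\log q/\log X$. Define
\[
\xi(N)=\frac34\,\xi^-_{D,D/4}(N)-\sum_{\substack{q\mid N\\ D/4\le t_q<3D/4}}\Big(1-\frac{4t_q}{3D}\Big)\xi^+_{D-t_q,D/4}(N).
\]
This is a weight of level $(\theta_1,\theta_2)$, because $q$ can be placed in the first group. It satisfies $\xi\le\frac34$.

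\begin{lemma}\label{lm:richert}
We have $\av\xi\ge\ue^{\gamma_0}\eta(\log3)/(6D)$. Suppose that $N\le X^{27D/16}$ is rough and is not divisible by $q^2$ for any $q<X^{3D/4}$. If $\xi(N)>0$, then $N=P_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:linear},
\[
\frac{D\av\xi}{\ue^{\gamma_0}\eta}\ge\frac32\log3-\int_{1/4}^{3/4}\Big(1-\frac{4t}3\Big)\frac{2\,\ud t}{t(1-t)}=\Big(\frac32-\frac43\Big)\log3.
\]
If $\xi(N)>0$, then $\xi^-_{D,D/4}(N)>0$. So $N$ has no prime factor below $X^{D/4}$, and all the Rosser weights above equal $1$ at $N$. Summing over the prime factors of $N$ with multiplicity, we get
\[\Omega(N)-\frac{4\log N}{3D\log X}=\sum_q\Big(1-\frac{4t_q}{3D}\Big)<\frac34,\]
since the primes with $t_q\ge\frac34D$ give non-positive terms. Hence $\Omega(N)<\frac34+\frac94=3$.
\end{proof}

\subsection{Conclusion}
Take $\varepsilon=10^{-3}$. Let $\xi_1$ and $\xi_2$ be the weights just constructed, of levels $(\frac12-2\varepsilon,\frac18-2\varepsilon)$ and $(1-2\varepsilon,\frac14-2\varepsilon)$. The quantity $27D/16$ exceeds $1$ for $\xi_1$ and exceeds $2$ for $\xi_2$.

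Let $h_1,\dots,h_k$ be admissible shifts as in \S\ref{ss:shifts}, and put $\Phi(n)=\max(\xi_2(f(n)),0)$. By Lemma \ref{lm:transfer} and \eqref{eq:a},
\begin{align*}
\sum_{i=1}^k\mathscr S[w\one_i\Phi\,\xi_1(n-h_i)]
&\ge\av{\xi_1}\sum_{i=1}^k\mathscr S[w\one_i\,\xi_2(f(n))]+O(\eta^3\mathscr J)\\
&=\big(\av{\xi_1}\av{\xi_2}+O(\eta^3)\big)\mathscr J.
\end{align*}
By Lemma \ref{lm:richert}, $\av{\xi_1}\av{\xi_2}\ge\eta^2/10$. So if $\eta$ is a small absolute constant, the left side is at least $\eta^2\mathscr J/20$. It stays positive after we discard the $n$ counted in \eqref{eq:squares}.

Hence for every large $X$ there are $i\le k$ and $n\in[X,2X]$ outside that set such that $n-h_i$ and $f(n)$ are rough, $\xi_1(n-h_i)>0$ and $\xi_2(f(n))>0$. By Lemma \ref{lm:richert}, both numbers are $P_2$. One index $i$ occurs for arbitrarily large $X$, so the $h_i$ are not all exceptional. Theorem \ref{thm:P2} follows, with $K$ given by \eqref{eq:K}. \qed

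\appendix
\section{Proof of Lemma \ref{lm:count}}

The lemma is a soft form of the kernel inequality of Grimmelt and Merikoski \cite[Section 2]{GM}. The use of lattice point counts in place of the eigenvalue conjecture goes back to Sarnak and Xue \cite{SX}.

Let $\Gamma(d)\subset\Gamma_1\cap\Gamma_2$, and give $\Gamma(d)\backslash G$ its probability measure. Let $\pi$ be the right regular representation on $L^2(\Gamma(d)\backslash G)$, and $\pi_0$ its restriction to functions of mean zero. By Selberg's bound $\lambda_1\ge\frac3{16}$ \cite{Se}, a dense set of vectors of $\pi_0$ has matrix coefficients in $L^s(G)$ for every $s>4$. So $\pi_0\otimes\pi_0$ is tempered \cite{CHH}. By the Kunze--Stein inequality \cite{KS}, all matrix coefficients of $\pi_0$ at unit vectors then have $L^5$-norm bounded by an absolute constant. H\"older's inequality gives
\begin{equation}\label{eq:gap}
\|\pi_0(H)\|\ll\|H\|_{L^{5/4}(G)}.
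\end{equation}

The ball $B_Y=\{g\in G:\|g\|^2\le Y\}$ has volume $O(Y)$. Computing the area common to two hyperbolic discs gives
\begin{equation}\label{eq:discs}
\one_{B_Y}*\one_{B_{Y'}}(g)\ll\sqrt{YY'}/\|g\|.
\end{equation}
The left side is $\gg1$ when $Y,Y'\ge100$ and $\|g\|^2\le YY'/100$.

Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. Put $\chi_j(g)=\chi(\|g\|^2/(C_1Y_j))$, with $C_1$ large in terms of $C_0$. The function $V=\chi_1*\chi_0*\chi_2$ depends only on $\|g\|$, and $\int V\ll X$. Two applications of \eqref{eq:discs} and of the lower bound after it show that $V\asymp1$ when $\|g\|/\sqrt X\in[1/(2C_0),2C_0]$. The upper bound persists when $\chi_1$ is differentiated along left translations, so $V$ is Lipschitz in $\|g\|/\sqrt X$ on this range. Therefore
\[F(g/\sqrt X)=V(g)F_1(g/\sqrt X)\]
with $F_1$ bounded and Lipschitz.

Let $\delta=Y_0^{-1/25}$. Split $\chi_1=\sum_I\chi_I$ and $\chi_2=\sum_J\chi_J$ into $O(\delta^{-4})$ pieces each, according to the cube of side $\delta$ containing $g_j/\sqrt{Y_j}$. Choose points $g_I,g_J$ in the supports of the pieces, and put
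\[H_{IJ}(g_0)=\chi_0(g_0)F_1(g_Ig_0g_J/\sqrt X).\]
On these supports, $g_1g_0g_2$ differs from $g_Ig_0g_J$ by $O(\delta\sqrt X)$. Hence
\begin{equation}\label{eq:split}
F(g/\sqrt X)=\sum_{I,J}\chi_I*H_{IJ}*\chi_J(g)+O(\delta V(g)).
\end{equation}

Define functions on $\Gamma(d)\backslash G$ by
\[
\Phi_I(g)=[\Gamma:\Gamma_1]\sum_{\gamma\in\Gamma_1}\chi_I(\fa^{-1}\gamma g),\qquad
\Psi_J(g)=[\Gamma:\Gamma_2]\sum_{\gamma\in\Gamma_2}\chi_J(g^{-1}\gamma\fb).
\]
Their means are $\int\chi_I$ and $\int\chi_J$. Let $H$ be bounded and supported where $\chi_0$ is. Unfolding, and using the invariance of $\Theta$, we find
\[
\sum_{\gamma\in\Gamma}\Theta(\gamma)\,\chi_I*H*\chi_J(\fa^{-1}\gamma\fb)
=\mathop{\bE}_{\tau\in\Gamma/\Gamma(d)}\Theta(\tau)\,\big\langle\pi(H)\Psi_J,\Phi_I(\tau\,\cdot)\big\rangle.
\]
Left translation by $\tau$ is unitary. So by \eqref{eq:gap}, the right side equals
\begin{equation}\label{eq:piece}
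\bE\Theta\int\chi_I*H*\chi_J+O\big(\bE|\Theta|\,Y_0^{4/5}\|\Phi_I\|\|\Psi_J\|\big).
\end{equation}

The $\Phi_I$ are non-negative. Unfolding again and using \eqref{eq:discs}, we get
\[
\sum_I\|\Phi_I\|^2\le\Big\|\sum_I\Phi_I\Big\|^2=[\Gamma:\Gamma_1]\sum_{\gamma\in\Gamma_1}\chi_1*\chi_1(\fa^{-1}\gamma\fa)\ll Y_1^2\kappa_1.
\]
Likewise $\sum_J\|\Psi_J\|^2\ll Y_2^2\kappa_2$.

Now apply \eqref{eq:piece} with $H=H_{IJ}$ to the main term of \eqref{eq:split}. Apply it to the error term with $H=\chi_0$ and with $|\Theta|$ in place of $\Theta$. By Cauchy's inequality in $I$ and $J$, the total error is
\[
\ll\bE|\Theta|\big(\delta X+\delta^{-4}Y_0^{4/5}Y_1Y_2\sqrt{\kappa_1\kappa_2}\big)
\ll\bE|\Theta|\,XY_0^{-1/25}(1+\kappa_1+\kappa_2).
\]
This proves the lemma. \qed

\end{document}
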